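# An elementary proof of the limit profile for the transpose top-2 with random shuffle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Kumari proved that the transpose top-2 with random shuffle on the alternating group has limit profile $d_{\rm TV}(\mathrm{Poi}(1+e^{-c}),\mathrm{Poi}(1))$. We give a short, self-contained proof. It uses no representation theory, no comparison with another shuffle and no earlier mixing result. A sum of squares bounds the $L^2$ norm of the density from above, and Cauchy–Schwarz bounds the probability of fixing $k$ given cards from below. The two bounds match, and together they determine the density in $L^2$.

## 1. Introduction

Let $n\ge4$, $N=n-2$ and $[N]=\{1,\dots,N\}$. For $i\in[N]$ let $\gamma_i$ be the 3-cycle $(i,n-1,n)$. The *transpose top-2 with random shuffle* is the random walk on $A_n$ whose step law $P$ is uniform on the $2n-3$ permutations
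$$\mathrm{id},\ \gamma_1^{\pm1},\dots,\gamma_N^{\pm1}.$$
Let $U$ be the uniform measure on $A_n$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of the real space $L^2(U)$. Put
$$F(\sigma)=\#\{i\in[N]:\sigma(i)=i\}.$$

**Theorem.** *Fix $c\in\mathbb R$, put $a=e^{-c}$, and let $t=t_n$ be integers with $t=n\log n+cn+o(n)$. Let $f=|A_n|\,P^{*t}$ be the density of the shuffle at time $t$, and let $g=e^{-a}(1+a)^F$. Then, as $n\to\infty$,*
$$\|f-g\|\to0 \tag{1}$$
*and*
$$\|P^{*t}-U\|_{\rm TV}\to d_{\rm TV}\big(\mathrm{Poi}(1+e^{-c}),\mathrm{Poi}(1)\big). \tag{2}$$

For $t=\lceil(n-\frac32)\log n+cn\rceil$, statement (2) is the main theorem of Ghosh and Kumari [4, Theorem 1.1].

### Previous results

Ghosh [3] introduced the shuffle, computed its spectrum using the Young–Jucys–Murphy elements of $A_n$, and proved cutoff. The only earlier proof of (2) that I know of is the one in [4]. It compares the shuffle with the walk generated by all 3-cycles, using a Fourier version of Nestoridi's comparison method [10]. Its inputs are:

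- the irreducible representations of $A_n$ and the spectrum from [3];
- dimension estimates from the hook-length formula;
- the limit profile and character estimates for 3-cycles of Nestoridi and Olesker-Taylor [11], which build on Hough [5] and on Teyssier's profile for random transpositions [12].

Related proofs have since been simplified or extended. Jain and Sawhney [7] gave a simpler proof of Teyssier's theorem, by approximating the walk with a uniform permutation that has a Poisson number of planted fixed points. They use Young's rule and the character estimates of Diaconis and Shahshahani [1]. Jain and Nestoridi [6] transferred this approximation to star transpositions by spectral comparison. Teyssier [13] obtained the profile for all conjugacy classes with a macroscopic number of fixed points, including 3-cycles. All of these arguments use the representation theory of $S_n$, and they concern other walks.

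### What is new

The proof below replaces all the inputs listed above by two short lemmas, both proved from the definition of the shuffle. It needs only the spectral theorem for symmetric matrices, Cauchy–Schwarz and textbook convergence theorems. The spectrum is never computed, and no sum is split into a main term and a tail.

The main new step is the proof of Lemma 1. That bound can also be read off from the spectrum in [3]. Here it comes from a single identity for indicator functions.

The conclusion is also stronger than the statement in [4], since (1) identifies the density itself. For example, it shows that the chi-square distance $\|f\|^2-1$ tends to $\exp(e^{-2c})-1$.

### Ideas from elsewhere

The function $g$ is essentially the density of the planted measure of Jain and Sawhney [7]. Section 5 rests on the principle that a sharp $L^2$ bound which is attained by one statistic determines the whole profile. Jiang [8] uses this principle for the Rudvalis shuffle, where the $L^2$ bound is proved with representation theory. The filtration by degree in Section 3 is standard (see, for example, [2]). Bounding eigenvalues one degree at a time is in the spirit of Kaufman and Oppenheim [9].

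## 2. The table and the hand

Write $q=1/(2n-3)$. The assumption on $t$ gives
$$2qt=\log n+c+o(1),\qquad\text{so that}\qquad ne^{-2qt}\to a. \tag{3}$$

Let $X_t=\xi_1\cdots\xi_t$, where the steps $\xi_j$ are independent with law $P$. We read $\sigma(i)$ as the card in position $i$, with $(\sigma\xi)(i)=\sigma(\xi(i))$. Call positions $1,\dots,N$ the *table* and positions $n-1,n$ the *hand*. Each injection $[N]\to[n]$ extends to exactly one even permutation. So the table determines the deck, and under $U$ the table is a uniformly random injection.

Call $\gamma_i$ and $\gamma_i^{-1}$ the two *moves at $i$*. Both take the card in position $i$ into the hand. The first replaces it with the hand card $\sigma(n-1)$, and the second with the hand card $\sigma(n)$. The rest of the table is unchanged.

## 3. An upper bound on the norm

**Lemma 1.** $\displaystyle\limsup_{n\to\infty}\|f\|^2\le e^{a^2}$.

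*Proof.* Let $K\phi(\sigma)=\sum_\xi P(\xi)\phi(\sigma\xi)$ be the transition operator. It is symmetric, because $P(\xi)=P(\xi^{-1})$. Every row of $K^t$ is a rearrangement of $P^{*t}$, so
$$\|f\|^2=|A_n|\sum_\sigma P^{*t}(\sigma)^2=\sum_{\sigma,\tau}K^t(\sigma,\tau)^2=\operatorname{tr}K^{2t}.$$

*Step 1: an identity.* A *pattern* of size $m$ is a placement $M$ of $m$ distinct cards in $m$ distinct table positions. The number of such patterns is $\binom Nm\binom nm m!\le n^{2m}/m!$. Let $x_M$ be the indicator that the deck agrees with $M$.

For a card $b$ of $M$, let $M-b$ be the pattern with $b$ removed. Write $M'\sim_bM$ if $M'$ also contains $b$ and $M'-b=M-b$. This is an equivalence relation on the patterns of size $m$ that contain $b$. We claim that
$$Kx_M=(1-2mq)\,x_M+q\sum_{b\in M}\Big(x_{M-b}-\sum_{M'\sim_bM}x_{M'}\Big). \tag{4}$$

With probability $1-2mq$ the step is not a move at a position of $M$, and then $x_M$ is unchanged. This gives the first term. If $M$ places card $b$ in position $i$, then
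$$x_M(\sigma\gamma_i)+x_M(\sigma\gamma_i^{-1})=x_{M-b}(\sigma)\,\mathbf 1\{b\text{ is in the hand of }\sigma\}.$$
The right side is the bracket in (4), because $\sum_{M'\sim_bM}x_{M'}$ is the indicator that the deck agrees with $M-b$ and that $b$ is on the table. This proves (4).

*Step 2: eigenvalues from above.* Let $V_m$ be the span of the $x_M$ with $M$ of size at most $m$, and let $V_{-1}=\{0\}$. Then $V_N=L^2(U)$, since the table determines the deck. By (4), $K$ preserves each $V_m$. Being symmetric, it preserves each summand of the orthogonal decomposition
$$L^2(U)=\bigoplus_{m=0}^NW_m,\qquad W_m=V_m\cap V_{m-1}^\perp .$$
Moreover $\dim W_m=\dim V_m-\dim V_{m-1}\le n^{2m}/m!$.

Let $\phi\in W_m$ be nonzero with $K\phi=\lambda\phi$. For each pattern $M$ of size $m$ put $u_M=\langle\phi,x_M\rangle$. These numbers are not all zero, since otherwise $\phi$ would be orthogonal to $V_m$. Take the inner product of (4) with $\phi$. The terms $x_{M-b}\in V_{m-1}$ drop out, leaving
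$$(1-2mq-\lambda)\,u_M=q\sum_{b\in M}\ \sum_{M'\sim_bM}u_{M'}.$$
Multiply by $u_M$ and sum over $M$:
$$(1-2mq-\lambda)\sum_Mu_M^2=q\sum_{b=1}^n\ \sum_{\text{classes }C\text{ of }\sim_b}\Big(\sum_{M\in C}u_M\Big)^2\ \ge\ 0 .$$
Hence every eigenvalue of $K$ on $W_m$ satisfies $\lambda\le1-2mq\le e^{-2mq}$.

*Step 3: eigenvalues from below.* The operator
$$E_i\phi(\sigma)=\tfrac13\big(\phi(\sigma)+\phi(\sigma\gamma_i)+\phi(\sigma\gamma_i^{-1})\big)$$
averages over the cosets of a subgroup, so it is an orthogonal projection. Since $K=3q\sum_{i=1}^NE_i-(n-3)qI$, every eigenvalue of $K$ is at least $-(n-3)q>-\frac12$.

Apply Step 2 to the nonnegative eigenvalues and Step 3 to the negative ones:
$$\operatorname{tr}K^{2t}\le\sum_{m\ge0}\frac{n^{2m}}{m!}\,e^{-4mqt}+n!\,4^{-t}=\exp\big((ne^{-2qt})^2\big)+n!\,4^{-t}.$$
The first term tends to $e^{a^2}$ by (3). The second is at most $\exp(n\log n-t\log4)$, which tends to $0$ because $\log4>1$. ∎

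## 4. A lower bound on fixing $k$ cards

For $0\le k\le N$, let $p_t(k)=\mathbb P\big(X_t(i)=i\text{ for all }i\in[k]\big)$.

**Lemma 2.** *For each fixed $k\ge0$,* $\displaystyle\liminf_{n\to\infty}n^kp_t(k)\ge(1+a)^k$.

*Proof.* Let $s=\lfloor t/2\rfloor$. A single step fixes $1,\dots,k$ with probability $1-2kq$, so $p_t(k)\ge(1-2kq)\,p_{2s}(k)$. It therefore suffices to bound $p_{2s}(k)$.

Since $P$ is symmetric, $X_{2s}$ has the law of $Y^{-1}Z$, where $Y$ and $Z$ are independent copies of $X_s$. So $p_{2s}(k)$ is the probability that $Y$ and $Z$ agree on $[k]$:
$$p_{2s}(k)=\sum_{y:[k]\to[n]}\mathbb P\big(X_s|_{[k]}=y\big)^2 .$$
Group the maps $y$ by their set $S$ of fixed points. The group of $S$ has at most $n^{k-|S|}$ members. With $D=\{i\in[k]:X_s(i)=i\}$, Cauchy–Schwarz in each group gives
$$n^kp_{2s}(k)\ge\sum_{S\subseteq[k]}n^{|S|}\,\mathbb P(D=S)^2. \tag{5}$$

Fix $S\subseteq[k]$, and let $G$ be the event that none of the first $s$ steps is a move at a position in $S$. On $G$ we have $S\subseteq D$. By (3) and $sq^2\to0$,
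$$\mathbb P(G)=(1-2|S|q)^s=(1+o(1))\,(a/n)^{|S|/2}.$$

Given $G$, these $s$ steps are independent, and each is uniform on the set consisting of the identity and the moves at positions in $[N]\setminus S$. Let $i\in[k]\setminus S$. The conditional probability that there is no move at $i$ is at most $(1-2q)^s$. Otherwise, the first move at $i$ takes card $i$ into the hand. Given the steps up to and including that move, the law of the remaining steps is invariant under relabelling the positions in $[N]\setminus S$. So card $i$ is equally likely to be in each of these positions at time $s$. Therefore
$$\mathbb P(i\in D\mid G)\le(1-2q)^s+\frac1{N-|S|}=o(1).$$

A union bound over $i\in[k]\setminus S$ gives $\mathbb P(D=S)\ge(1-o(1))\,(a/n)^{|S|/2}$. Substituting in (5),
$$n^kp_{2s}(k)\ge(1-o(1))\sum_{S\subseteq[k]}a^{|S|}=(1-o(1))(1+a)^k .$$
This proves the lemma. ∎

## 5. Proof of the theorem

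For every real $z$,
$$(1+z)^{F(\sigma)}=\sum_{S\subseteq[N]}z^{|S|}\,\mathbf 1\{\sigma(i)=i\text{ for all }i\in S\}. \tag{6}$$
Under $U$ the table is a uniform injection. By dominated convergence,
$$\mathbb E_U(1+z)^F=\sum_{k=0}^N\frac{z^k}{k!}\prod_{j=0}^{k-1}\frac{N-j}{n-j}\ \longrightarrow\ e^z .$$
Taking $z\in[-1,0]$, the continuity theorem for generating functions shows that the law of $F$ under $U$ tends to $\mathrm{Poi}(1)$. Taking $z=2a+a^2$ gives
$$\|g\|^2=e^{-2a}\,\mathbb E_U(1+a)^{2F}\to e^{a^2}.$$

Next apply (6) to $X_t$ with $z=a$. The law of $X_t$ is invariant under conjugation by permutations of $[N]$, so each set $S$ of size $k$ is fixed pointwise with probability $p_t(k)$. Hence
$$\langle f,g\rangle=\mathbb E\,g(X_t)=e^{-a}\sum_{k=0}^N\binom Nk a^kp_t(k).$$
All terms are nonnegative, so Lemma 2 and Fatou's lemma give
$$\liminf_{n\to\infty}\,\langle f,g\rangle\ge e^{-a}\sum_{k\ge0}\frac{a^k(1+a)^k}{k!}=e^{a^2}.$$
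Together with Lemma 1, this yields
$$\limsup_{n\to\infty}\|f-g\|^2=\limsup_{n\to\infty}\big(\|f\|^2-2\langle f,g\rangle+\|g\|^2\big)\le e^{a^2}-2e^{a^2}+e^{a^2}=0,$$
which is (1).

Finally, write $x_+=\max(x,0)$. We have $\|P^{*t}-U\|_{\rm TV}=\mathbb E_U(1-f)_+$, and this differs from $\mathbb E_U(1-g)_+$ by at most $\mathbb E_U|f-g|\le\|f-g\|\to0$. The quantity $(1-g)_+$ is a fixed bounded function of $F$, so
$$\mathbb E_U(1-g)_+\to\sum_{j\ge0}\frac{e^{-1}}{j!}\big(1-e^{-a}(1+a)^j\big)_+=\sum_{j\ge0}\Big(\frac{e^{-1}}{j!}-\frac{e^{-(1+a)}(1+a)^j}{j!}\Big)_+ .$$
The last sum is $d_{\rm TV}(\mathrm{Poi}(1+a),\mathrm{Poi}(1))$. This proves (2). ∎

**Remark (star transpositions).** The same argument proves Nestoridi's profile [10] for the walk on $S_n$ whose step is $(i,n)$, with $i$ uniform in $[n]$. The hand now holds one card, $N=n-1$ and $q=1/n$. There is one move at each table position, so $q$ replaces $2q$ as the probability of moving there. Only Step 3 of Lemma 1 needs a different argument.

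Multiplication by the sign of a permutation conjugates $K-I/n$ to its negative. So each negative eigenvalue $\lambda$ is matched, with multiplicity, to the eigenvalue $\mu=|\lambda|+2/n\le1$, and $|\lambda|\le(1-2/n)\mu$. The negative eigenvalues therefore contribute to $\operatorname{tr}K^{2t}$ at most $(1-2/n)^{2t}=o(1)$ times as much as the positive ones.
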